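# Exact front law for freely decaying two-dimensional acoustic turbulence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sound waves in a two-dimensional Bose–Einstein condensate carry energy to small scales behind a front at wavenumber $k_*(t)$. A recent study proposed the law $\ln(k_*/k_0)=\sqrt{2\beta t/\tau}$, with $\beta\approx8.9$ a numerically fitted eigenvalue of a similarity equation. We determine the long-time behavior of the underlying wave kinetic equation rigorously, for initial spectra of any size and shape. The front law holds with the exact constant $2\pi^2$. The similarity equation has a solution with a Kolmogorov–Zakharov wake if and only if its eigenvalue is $\pi^2$. The two constants differ because the wake is logarithmically tilted, $e_k\propto\ln(k/k_0)/(kt)$: the energy distribution in $\ln k$ converges to a Burgers N-wave.

---

Nonlinear evolution often erases the details of its initial state. A pressure pulse of almost any shape turns, far from its source, into a linear ramp ending in a shock. This N-wave is fixed by a conservation law [1], and so is self-similar of the first kind. In problems of the second kind, an eigenvalue has to be computed instead [2].

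The same alternative arises in Fourier space. In weak wave turbulence, a spectrum released at large scales spreads behind a front, under a wave kinetic equation (WKE). The type of self-similarity usually depends on whether the Kolmogorov–Zakharov (KZ) spectrum holds finite or infinite energy at high wavenumbers [3]. Two-dimensional sound, which is relevant to atomic and polariton condensates [4,5], is the marginal case. Its KZ spectrum is $e_k\propto k^{-1}$ [6] and is linearly stable to isotropic perturbations [7].

Costa, Nazarenko and Krstulovic [8] recently studied the free decay of this system. Assuming a KZ wake of uniform amplitude, they obtained a front with $\ln k_*\propto\sqrt t$ and measured its constant numerically. On the rigorous side, Staffilani and Tran [9] constructed global weak solutions and showed that they vanish locally in $k$ at long times, without locating the energy.

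Three-wave kinetics is related to coagulation [10], where kernels of homogeneity one are marginal in the same way [11]. For those kernels Herrmann, Niethammer and Velázquez [12] formally derived a Burgers N-wave in logarithmic size (see also [13]). They proved convergence for the diagonal kernel and found instabilities for nearby kernels, so the formal argument alone does not settle the matter.

In this Letter we prove that the N-wave attracts every finite-energy solution of the 2D acoustic WKE, and we compute the front constant and the similarity eigenvalue exactly. Complete proofs are in the Supplemental Material (SM).

We use the WKE in the normalization of Ref. [8]:

$$
\partial_te_k=A\,S[e]-\gamma e_k,\qquad A=\frac{4V_0^2}{\sqrt6\,c_s^2\xi},
$$
$$
S[e]=\int_0^k\frac{\mathcal R^k_{1,2}}{k_1k_2}\,dk_1-2\int_k^\infty\frac{\mathcal R^1_{k,2}}{k_1k_2}\,dk_1. \tag{1}
$$

Here $\mathcal R^k_{1,2}=k^2e_1e_2-k_1^2e_2e_k-k_2^2e_1e_k$ and $k_2=|k-k_1|$. The parameters are the sound speed $c_s$, the healing length $\xi$, the interaction constant $V_0$ and the damping rate $\gamma\ge0$. A solution means a nonnegative weak solution, possibly a measure, whose energy is bounded on bounded time intervals. One exists for every initial spectrum of finite energy $E_0>0$, and all of them satisfy $E(t)=E_0\mathrm e^{-\gamma t}$ (see SM).

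Since $S$ is quadratic, damping is removed exactly by dividing the spectrum by $E(t)$ and using the reduced time

$$
s=\frac{2\pi^2}{\tau}\,\frac{1-\mathrm e^{-\gamma t}}{\gamma},\qquad \tau=\frac1{AE_0}. \tag{2}
$$

For $\gamma=0$ this is $s=2\pi^2t/\tau$. For $\gamma>0$, large $s$ requires $\gamma\tau\ll1$, and all estimates below are uniform in $\gamma$. We fix a reference wavenumber $k_0$ and denote by $r(s)$ the fraction of the initial energy with $|\ln(k/k_0)|>s^{1/4}$. It always tends to zero.

**Theorem 1 (wake).** *For every solution, every $s\ge1$ and every real $y$, the fraction of the energy at $\ln(k/k_0)\le y\sqrt{2s}$ differs from $\min(y_+^2,1)$ by at most $C\,[s^{-1/15}+r(s)]^{1/2}$, with $C$ an absolute constant. Moreover, for each fixed band ratio $\lambda>1$,*

$$
\int_0^\infty\left|\frac1{E(t)\ln\lambda}\int_k^{\lambda k}e_q\,dq-N_s\!\left(\ln\frac k{k_0}\right)\right|\frac{dk}k\longrightarrow0\qquad(s\to\infty), \tag{3}
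$$

*where $N_s(X)=X/s$ for $0<X<\sqrt{2s}$ and $N_s=0$ elsewhere.*

In this band-averaged sense, the undamped spectrum behind the front is

$$
e_k\simeq\frac{\ln(k/k_0)}{2\pi^2A\,t\,k}. \tag{4}
$$

Its local slope approaches the KZ value, but its amplitude grows linearly with $\ln k$ and does not depend on $E_0$.

Theorem 1 locates the bulk of the energy. The front, however, is defined in Ref. [8] by

$$
k_*^2=\int_0^\infty k^3e_k\,dk\Big/\int_0^\infty k\,e_k\,dk, \tag{5}
$$

and an exponentially small precursor could dominate these moments. The next result excludes this.

**Theorem 2 (front).** *If $\int(k^3+|\ln(k/k_0)|)\,e_k(0)\,dk<\infty$, then every solution satisfies $\ln(k_*/k_0)=\sqrt{2s}\,[1+O(s^{-1/50})]$. In particular, without damping,*

$$
\ln\frac{k_*(t)}{k_0}\sim2\pi\sqrt{t/\tau}. \tag{6}
$$

The constant in the law $\ln(k_*/k_0)=\sqrt{2\beta t/\tau}$ is therefore $2\pi^2\approx19.74$. With weak damping, the front stops at $\ln(k_*/k_0)\sim2\pi/\sqrt{\gamma\tau}$.

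We next turn to the similarity equation of Ref. [8] for the shape of the front, with $\eta=k/k_*$:

$$
-\beta\,[\Phi+\eta\Phi']=S[\Phi]. \tag{7}
$$

We call a nonnegative weak solution a *KZ profile* if it has finite energy in $\eta>1$ and behaves as $\eta^{-1}$ at the origin. The latter means that $\int_\eta^{\lambda\eta}\Phi\to\ln\lambda$ as $\eta\to0$, for every $\lambda>1$.

**Theorem 3 (profile).** *Equation (7) has a KZ profile if and only if $\beta=\pi^2$.*

All three results rest on an exact reformulation of the WKE. In units where $k_0=1$, we smooth the normalized spectrum over a band of order one in $\ln k$:

$$
v(X,s)=\frac2{\pi E}\int_0^\infty\frac{1-\cos kx}{kx}\,e_k\,dk,\qquad x=\mathrm e^{-X}. \tag{8}
$$

This cosine transform plays the role that the Laplace transform has for solvable coagulation kernels [14]. The function $v$ is a probability density in $X$, and it obeys the closed equation

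$$
\partial_sv+\tfrac12\,\partial_X(T*v^2)=\tfrac14\,\partial_X^2(T*v^2),\qquad T(z)=\frac2{\pi^2}\ln\coth\frac{|z|}2. \tag{9}
$$

As a check, linearizing Eq. (9) about a constant reproduces Falkovich's Mellin function $2\pi(2+\sigma)\tan(\pi\sigma/2)$, as given in Ref. [7].

Since $\int T=1$, Eq. (9) is a nonlocal regularization of the Burgers equation. Its jump kernel changes sign, so the usual comparison arguments are unavailable. It does, however, dissipate the entropy $\int v^3\,dX$. Convexity of the flux shows that the energy moves at least as fast as in the N-wave. The entropy balance, localized in the cumulated energy, shows that on average it moves no faster. A De Giorgi-type iteration then removes the precursor. That one entropy suffices for the Burgers equation itself is known [15], and our decay estimate uses an interaction functional of the type found in Ref. [16].

The two constants have a simple interpretation. By Eq. (9), the spectrum $e_k=a/k$ carries the flux $\pi^2Aa^2$. A front with this spectrum behind it advances in $\ln k$ at the speed $\pi^2Aa$, so the eigenvalue in Eq. (7) is a flux balance. A flat wake would have $a=E_0/\ln(k_*/k_0)$. The true wake is a triangle of the same area, and its height at the front is twice as large. This doubles the constant.

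In summary, freely decaying 2D acoustic turbulence is asymptotically self-similar of the first kind in the variable $\ln k$, with no constant left to fit. The value $8.9$, fitted over about four decades, is neither the long-time constant of Eq. (1) nor the eigenvalue of Eq. (7). Our error exponents are not optimized and are too weak to describe such a range. The results concern the WKE, which models a condensate only while $k_*\xi\ll1$. Uniqueness of $\Phi$, and convergence to it within the front layer, are not proved here. A direct test of Eq. (4) is that a quarter of the energy, rather than half, eventually lies below $\sqrt{k_0k_*}$.

---

# Supplemental material: Exact front law for freely decaying two-dimensional acoustic turbulence

We set $k_0=1$. Unless stated otherwise, $C$ and $c$ are absolute positive constants, and integrals without a differential are over $X\in\mathbb R$.

## Kinetic setup

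### Weak form

Multiplying $S[e]$ by a test function $\chi$ and relabeling the second integral gives

$$
\iint\frac{\mathcal R^k_{1,2}}{kk_1k_2}\,[k\chi(k)-k_1\chi(k_1)-k_2\chi(k_2)]\,dk_1dk_2,\qquad k=k_1+k_2 .
$$

Collecting the coefficient of each product of two spectra, and writing $F=k^2\chi$, we obtain

$$
\int\chi S[e]\,dk=\iint K_\chi\,de(k)\,de(q),\qquad K_\chi=\frac{F(k+q)+F(|k-q|)-2F(k)-2F(q)}{kq}. \tag{S1}
$$

Weak solutions of Eqs. (1) and (7) are defined through (S1), with $\chi\in C_c^2(0,\infty)$. This is the weak form of Ref. [9].

If $\chi$, $k\chi'$ and $k^2\chi''$ are bounded, Taylor's formula gives

$$
|K_\chi|\le2\,\frac qk\,\sup_{(0,2k]}|F''|\qquad(q\le k). \tag{S2}
$$

For finite energy, cutoffs in $\ln k$ and dominated convergence extend the weak form to all such $\chi$. The choice $\chi=1$ has $K_\chi=0$ and yields $E=E_0\mathrm e^{-\gamma t}$. The probability measure $\nu=e/E$ then satisfies

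$$
\frac d{ds}\int\chi\,d\nu=\frac1{2\pi^2}\iint K_\chi\,d\nu\,d\nu . \tag{S3}
$$

Let $h(k)=\min(k,1/k)$. If $\chi$, $k\chi'$ and $k^2\chi''$ are $O(h)$, then

$$
K_\chi=O\big(\sqrt{h(k)h(q)}\big). \tag{S4}
$$

For $q\le k\le1$ this follows from (S2). For $k\ge1$, use Taylor's formula when $q\le k/2$ and the bound $F=O(k)$ when $k/2<q\le k$. These test functions are therefore also admissible for measures with bounded energy per octave.

### Existence

Let $\omega^2=k^2+n^{-2}$. Let $0\le\zeta\le1$ be continuous, equal to $1$ on $[0,n/2]$ and to $0$ on $[n,\infty)$. With $F_n=\omega^2\chi$, define an operator on measures on $[0,n]$ by

$$
\int\chi\,dS_n[e]=\iint\frac{(\zeta F_n)(k+q)+(\zeta F_n)(|k-q|)-2F_n(k)-2F_n(q)}{\omega(k)\omega(q)}\,de\,de .
$$

On bounded sets of nonnegative measures, $S_n$ is Lipschitz in norm and weakly continuous, and $S_n[e]+Be\ge0$ for a large constant $B$. Its total mass is nonpositive, because the numerator is at most $-2n^{-2}$ for $\chi=1$. Hence $\partial_te=AS_n[e]-\gamma e$, with the initial datum restricted to $[0,n]$, has a global nonnegative solution of mass at most $E_0$.

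For $\chi\in C_c^2(0,\infty)$ and large $n$, the kernel of $S_n$ is

$$
\frac{kq}{\omega(k)\omega(q)}\,\big(K_\chi+n^{-2}K_{\chi/k^2}\big).
$$

By (S4) it converges uniformly to $K_\chi$, which is continuous and vanishes at the boundary of $(0,\infty)^2$ and at infinity. The Arzelà–Ascoli theorem in the vague topology then produces a solution of Eq. (1).

## Conservation law in logarithmic wavenumber

### Derivation

Equation (8) reads $v=\int\kappa_k\,d\nu(k)$, where

$$
\kappa_k(X)=\kappa(X-\ln k),\qquad\kappa(z)=\tfrac2\pi\,\mathrm e^z\,(1-\cos\mathrm e^{-z}).
$$

One has $0\le\kappa\le C\mathrm e^{-|z|}$ and $|\kappa'|\le C$. The Mellin transform of $1-\cos$ gives

$$
\hat\kappa(\sigma)=\frac{\Gamma(1+i\sigma)}{1-i\sigma}\,\frac{\sinh(\pi\sigma/2)}{\pi\sigma/2}.
$$

So $\int\kappa=1$, and $\hat\kappa$ has no real zero. We will use Wiener's theorem [17]: if the Fourier transform of $\kappa\in L^1$ has no real zero, then $\kappa*L^1$ is dense in $L^1$.

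Let $a_k(x)=1-\cos kx$, $\Lambda=\sqrt{-\partial_x^2}$ and $\mathcal Bf=(\Lambda f)(0)-\Lambda f$. Then

$$
\mathcal Ba_k=-ka_k,\qquad a_ka_q=a_k+a_q-\tfrac12a_{k+q}-\tfrac12a_{|k-q|}.
$$

For $\chi(k)=\kappa_k(X)=2a_k/(\pi kx)$, these two identities give

$$
K_\chi=\frac\pi x\,\mathcal B(x^2\kappa_k\kappa_q).
$$

Now insert $\Lambda f(x)=\pi^{-1}\,\mathrm{p.v.}\!\int(f(x)-f(y))(x-y)^{-2}dy$, and use $\mathrm{p.v.}\!\int_0^\infty(y^2-x^2)^{-1}dy=0$. For even $f=x^2w$,

$$
\frac\pi x\,\mathcal B(x^2w)=\mathrm{p.v.}\!\int_0^\infty\frac{2x(3y^2-x^2)}{(y^2-x^2)^2}\,[w(y)-w(x)]\,dy .
$$

With $y=x\mathrm e^z$, the kernel becomes $(\cosh z+2\sinh z)\,dz/\sinh^2z$. Away from $z=0$,

$$
T'=-\frac2{\pi^2\sinh z},\qquad T''=\frac{2\cosh z}{\pi^2\sinh^2z}.
$$

We conclude that $K_\chi=2\pi^2\mathcal L(\kappa_k\kappa_q)$, where, with $\delta w=w(X-z)-w(X)$,

$$
\mathcal Lw=\mathrm{p.v.}\!\int\big(\tfrac14T''-\tfrac12T'\big)\,\delta w\,dz=-\partial_XJ[w],\qquad J[w]=\tfrac12T*w-\tfrac14\partial_XT*w. \tag{S5}
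$$

Averaging this $\chi$ against a smooth compactly supported function of $X$ gives a test function of the class (S4). Equation (S3) thus becomes $\partial_sv=\mathcal L(v^2)$, which is Eq. (9).

From now on $w=v^2$, $J=J[w]$ and $m(X,s)=\int_{-\infty}^Xv$, so that $m_s=-J$. The function $v$ is bounded and Lipschitz in $X$, uniformly in $s$, and $|w_X|\le Cv$. Hence $w$ is bounded in $H^1$. Since $\hat T=2\tanh(\pi\sigma/2)/(\pi\sigma)$, the operator $\mathcal L$ has order one and $v_s$ is bounded in $L^2$. This justifies the time differentiations below.

### Elementary bounds

Let $p>0$ be a weight with $|p'|\le bp$ and $b\le1/2$, so that $p(X-z)/p(X)$ lies between $\mathrm e^{-b|z|}$ and $\mathrm e^{b|z|}$. From $\int pJ=\int w\,T*(\frac12p+\frac14p')$ and the decay of $T$ and $\kappa$,

$$
\int pJ=\big(\tfrac12+O(b)\big)\int p\,v^2, \tag{S6}
$$
$$
\sup_X\,pv\le C\int p(\ln k)\,d\nu\le C'\int pv . \tag{S7}
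$$

Taking $p=\mathrm e^{-|X-X_0|/2}$ in (S7) gives $\|v\|_\infty\le C\|v\|_3$.

We will often use the smooth step

$$
\theta(X)=\frac1{1+\mathrm e^{-b(X-R)}},\qquad 0<\theta'\le b\theta,\quad|\theta''|\le b\theta',
$$

with $b\le b_*$, a small absolute constant. By (S6), $\int\theta v$ is nondecreasing in time when $R$ is fixed.

Finally, define the dissipation density and its integral,

$$
d(X)=\int T''(z)\,(\delta w)^2dz,\qquad D=\int d .
$$

The kernel $j=\frac12T-\frac14T'$ satisfies $|j|\le CT''$ and $\int j^2/T''<\infty$. Apply the Cauchy–Schwarz inequality to $J-\frac12w=\int j\,\delta w\,dz$, and use $\delta(w^2)=2w\,\delta w+(\delta w)^2$. This gives, pointwise,

$$
J=\tfrac12v^2+O(\sqrt d),\qquad J[w^2]=\tfrac12v^4+O(v^2\sqrt d+d). \tag{S8}
$$

## Entropy balance and decay

Let $\rho(X,s)\ge0$ be bounded and Lipschitz. Insert $w\,\delta w=\frac12\delta(w^2)-\frac12(\delta w)^2$ in (S5), symmetrize the second term, and use (S8). The result is

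$$
\frac d{ds}\int\frac{\rho v^3}3=\int\Big(\frac{\rho_sv^3}3+\frac{\rho_Xv^4}4\Big)-\mathcal D_\rho+O\Big(\int|\rho_X|\,(v^2\sqrt d+d)\Big), \tag{S9}
$$

where

$$
\mathcal D_\rho=\frac1{16}\iint T''(X-Y)\Big\{\rho(X)+\rho(Y)+2\tanh(X-Y)\,[\rho(X)-\rho(Y)]\Big\}\,[w(X)-w(Y)]^2dXdY .
$$

We need three properties of $\mathcal D_\rho$.

(a) For $\rho=1$, it equals $D/8$.

(b) If $\rho(Y)\le2\rho(X)$ whenever $Y<X$, the brace is at least $\frac13[\rho(X)+\rho(Y)]$. Hence $\mathcal D_\rho\ge\frac1{24}\int\rho d$.

(c) In all cases $\mathcal D_\rho\ge-C\|\rho_X\|_\infty D$. Indeed, $\iint|zT'|(\delta w)^2\le CD$ by Plancherel's theorem, because

$$
\int|zT'|(1-\cos\sigma z)\,dz\le C\min(\sigma^2,1)\le C'\int T''(1-\cos\sigma z)\,dz .
$$

**Lemma 1.** *Let $\theta$ be a smooth step with $b\le b_*$, or let $\theta=1$ and $b=0$. If $\int\theta v\le\mu$ for $0\le s\le s_1$, then*

$$
\int\theta^4v^3\le C\big(\mu^2/s+b^2\mu^3\big)\qquad(0<s\le s_1). \tag{S10}
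$$

*Proof.* Take $\rho=\theta^4[C_0\mu+\theta(1-m)]$ with $C_0\ge1$. Since $\theta$ is nondecreasing, $\theta(1-m)\le\mu$. So $\rho$ lies between $C_0\mu\theta^4$ and $2C_0\mu\theta^4$, and (b) applies. Also $\rho_s=\theta^5J$ and $0\le\rho_X+\theta^5v\le5b\rho$.

Put $I=\frac13\int\rho v^3$ and $Q=\int(\theta v)^5$. In (S9), the leading terms give $(\frac16-\frac14)Q$. By (S8) and Young's inequality,

$$
I'\le-\frac Q{24}+\int\Big(C\theta^5v+Cb\rho-\frac\rho{24}\Big)d+Cb\int\rho v^4 .
$$

By (S7), $\theta^5v\le C\rho/C_0$. We fix $C_0$ large and $b_*$ small so that the middle term is nonpositive. Hölder's inequality gives

$$
\int(\theta v)^4\le Q^{3/4}\mu^{1/4},\qquad I\le C\mu\int(\theta v)^3\le C\mu\,(Q\mu)^{1/2}.
$$

Therefore $I'\le-cI^2/\mu^3+Cb^4\mu^5$. Comparison gives $I\le C(\mu^3/s+b^2\mu^4)$, and (S10) follows. ∎

Taking $\theta=\mu=1$, and using (S7) and (a), we obtain

$$
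\int v^3\le\frac Cs,\qquad\|v\|_\infty\le Cs^{-1/3},\qquad\int_{s_0}^sD\,ds'\le\frac C{s_0}. \tag{S11}
$$

## Shape of the wake

We now prove Theorem 1. It suffices to treat large $s$. Set

$$
\epsilon=s^{-1/15},\qquad\Delta=\epsilon+r(s),\qquad P(y)=m(y\sqrt{2s},s),\qquad P_\infty(y)=\min(y_+^2,1).
$$

With $a=s^{1/3}$, the decay of $\kappa$ shows that $v(\cdot,0)$ has mass at most $C\Delta$ in $|X|>a$.

### Lower bound on the displacement

Let $u>0$, and take the step $\theta$ with $b=s^{-1/4}$ and moving center $R=us'-2a$. By (S6) and $\int\theta'=1$,

$$
\frac d{ds'}\int(1-\theta)v=\int\theta'(uv-J)\le\int\theta'\Big(uv-\frac{1-Cb}2v^2\Big)\le\frac{u^2}{2(1-Cb)} .
$$

Integration over $[0,s]$ gives

$$
m(us-3a,s)\le\tfrac12(1+Cb)\,u^2s+m(-a,0)+2\mathrm e^{-ab}.
$$

Choosing $us=y\sqrt{2s}+3a$ for $0\le y\le1$, and using $P\le1$ and the monotonicity of $P$, we find

$$
P(y)\le P_\infty(y)+C\Delta\qquad\text{for all }y. \tag{S12}
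$$

### Sharp entropy bound

Fix $m_1\in[0,1]$, and put $s_0=\epsilon s$ and $u=(m_1+\epsilon)/(s-s_0)$. Let $\phi$ be smooth and nonincreasing, equal to $1$ on $(-\infty,-\epsilon]$ and to $0$ on $[0,\infty)$, with $|\phi'|\le2/\epsilon$. We use the weight

$$
\rho=\phi\big(m-u(s'-s_0)\big).
$$

It vanishes at $s'=s_0$ and equals $1$ on $\{m\le m_1\}$ at $s'=s$. Its derivatives are $\rho_{s'}=|\phi'|(J+u)$ and $\rho_X=-|\phi'|v$.

Combine (S8), (S9), property (c) and the inequality $Cv^3\sqrt d\le\frac\epsilon{12}v^5+C'vd/\epsilon$:

$$
\frac d{ds'}\int\frac{\rho v^3}3\le\int|\phi'|\,v\Big(\frac u3v^2-\frac{1-\epsilon}{12}v^4\Big)+\frac C{\epsilon^2}\|v\|_\infty D .
$$

The bracket is at most $u^2/[3(1-\epsilon)]$, and $\int|\phi'|v\le1$ because $v\,dX=dm$. By (S11), the time integral of the last term is at most $C\epsilon^{-2}s_0^{-4/3}=C\epsilon^{5/3}/s$. Hence, at time $s$,

$$
\int_{\{m\le m_1\}}v^3\le\frac{(1+C\epsilon)(m_1+\epsilon)^2+C\epsilon^{5/3}}s\qquad(0\le m_1\le1). \tag{S13}
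$$

### Upper bound on the displacement

Let $\bar v=\sqrt{2(m+\epsilon)/s}$. Since $\int_{\{m\le m_1\}}v\bar v^2=[(m_1+\epsilon)^2-\epsilon^2]/s$, inequality (S13) implies

$$
\int_{\{m\le m_1\}}v^3\le(1+C\epsilon)\int_{\{m\le m_1\}}v\bar v^2+\frac{C\epsilon^{5/3}}s .
$$

The function $1/\bar v$ decreases with $m$. It is thus a positive superposition of the indicators of the sets $\{m\le m_1\}$, with total weight $\sqrt{s/2\epsilon}$. Superposing the last inequality gives

$$
\int\frac{v^3}{\bar v}\le(1+C\epsilon)\int v\bar v+C\epsilon s^{-1/2}.
$$

Now $v^2\le\frac12(v^3/\bar v+v\bar v)$ and $\int v\bar v=\int_0^1\bar v\,dm$, so

$$
\int v^2\le\frac23\sqrt{\frac2s}\,\big(1+Cs^{-1/15}\big). \tag{S14}
$$

Let $\psi$ be the function $\min(X_+,2\sqrt{2s})$ mollified on the scale $s^{1/4}$. Then

$$
\frac d{ds'}\int\psi v=\int w\,T*\big(\tfrac12\psi'+\tfrac14\psi''\big)\le\big(\tfrac12+Cs^{-1/4}\big)\int v^2 .
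$$

Initially $\int\psi v\le C\sqrt s\,\Delta$. We integrate over $[0,s]$, using (S14) for large $s'$ and $\int v^2\le C$ otherwise. Division by $\sqrt{2s}$ gives

$$
\int_0^2(1-P)\,dy\le\frac23+C\Delta=\int_0^2(1-P_\infty)\,dy+C\Delta .
$$

Together with the one-sided bound (S12), this yields

$$
\int_0^2|P-P_\infty|\,dy\le C\Delta . \tag{S15}
$$

As $P$ is monotone and $P_\infty$ is Lipschitz, $\sup|P-P_\infty|\le C\Delta^{1/2}$. The kernel $\kappa$ has exponentially small mass outside $|z|\le s^{1/4}$, so the same bound holds for the distribution of $\ln k$ under $\nu$. This is the first statement of Theorem 1.

### Band-averaged spectrum

The densities $\tilde v(y)=\sqrt{2s}\,v(y\sqrt{2s},s)$ converge weakly to $2y\,\mathbf 1_{[0,1]}$. By (S13) with $m_1=1$,

$$
\limsup\int\tilde v^3dy\le2=\int_0^1(2y)^3dy .
$$

Uniform convexity gives strong convergence in $L^3$. All these functions are probability densities, so convergence also holds in $L^1$. Thus $\|v-N_s\|_1\to0$.

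View $\nu$ as a measure in $\ln k$, and let $\Pi=\mathbf 1_{[-\ln\lambda,0]}/\ln\lambda$. Given $\delta>0$, Wiener's theorem provides $g\in L^1$ with $\|\Pi-g*\kappa\|_1\le\delta$. Then

$$
\|\Pi*\nu-g*v\|_1\le\delta,\qquad\Big|\int g-1\Big|\le\delta,\qquad\Big\|g*v-N_s\int g\Big\|_1\to0 .
$$

Letting $\delta\to0$ proves Eq. (3). ∎

## Front propagation

We prove Theorem 2 at a large time $s_1$. In this section constants may depend on the initial spectrum. The logarithmic moment gives $r(s)\le Cs^{-1/4}$, so $\Delta\le Cs^{-1/15}$.

### Energy ahead of the front

Set $L=s_1^{1/48}$ and $b=L/\sqrt{s_1}$. For $n\ge0$, let $\theta_n$ be the step centered at

$$
R_n=\sqrt{2s_1}\,(1+1/L)+(n+1)\,b^{-1}\ln s_1 .
$$

Let $\mu_n=\int\theta_nv(\cdot,s_1)$. By monotonicity in time, $\mu_n$ bounds $\int\theta_nv$ for all $s\le s_1$. By (S15),

$$
\mu_0\le1-P(1+1/L)+s_1^{-1}\le CLs_1^{-1/15}.
$$

Equation (S6), the Cauchy–Schwarz inequality and Lemma 1 give

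$$
\frac d{ds}\int\theta_n^3v\le Cb\int\theta_n^3v^2\le Cb\,\mu_n^{1/2}\Big(\int\theta_n^4v^3\Big)^{1/2}\le Cb\big(\mu_n^{3/2}s^{-1/2}+b\mu_n^2\big).
$$

Initially $\int\theta_n^3v\le\int\mathrm e^{b(X-R_n)}v\le C\mathrm e^{-L}\le C/s_1$, because $\int\mathrm e^{X/2}v(X,0)<\infty$. Considering $X\ge R_n$ and $X<R_n$ separately shows that $\theta_{n+1}\le8\theta_n^3+1/s_1$. The quantities $y_n=L^2\mu_n$ therefore satisfy

$$
y_{n+1}\le C\big(y_n^{3/2}+y_n^2+L^2/s_1\big),\qquad y_0\le Cs_1^{-1/240}.
$$

Since $(3/2)^{14}>240$, fourteen steps give $\mu_{14}\le C/s_1$. By (S7), with $R=R_{14}$,

$$
\nu(\ln k>R)\le C/s_1\quad\text{for all }s\le s_1,\qquad R=\sqrt{2s_1}\,\big[1+O(s_1^{-1/50})\big]. \tag{S16}
$$

### Moments

Let $M_p=\int k^pd\nu$ and $\chi_n=k^3/(1+k^3/n)$. By (S2), $|K_{\chi_n}|\le C(q/k)\chi_n(k)$ for $q\le k$, uniformly in $n$. If $k>s_1\mathrm e^R$, then (S16) gives $\int_{q\le k}(q/k)\,d\nu(q)\le C/s_1$. Hence

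$$
\frac d{ds}\int\chi_n\,d\nu\le Cs_1^3\,\mathrm e^{3R}+\frac C{s_1}\int\chi_n\,d\nu .
$$

Gronwall's lemma and $n\to\infty$ give $M_3(s_1)\le Cs_1^4\mathrm e^{3R}$.

Conversely, by Theorem 1, a fraction at least $s_1^{-1/30}$ of the energy lies at $\ln k>R_-$, where $R_-=\sqrt{2s_1}\,(1-Cs_1^{-1/30})$. Thus $M_1(s_1)\ge s_1^{-1/30}\mathrm e^{R_-}$. Jensen's inequality gives $M_1^3\le M_3$, so

$$
M_1\le k_*=(M_3/M_1)^{1/2}.
$$

The bounds on $M_1$ and $M_3$ now give $\ln k_*=\sqrt{2s_1}\,[1+O(s_1^{-1/50})]$. ∎

## Self-similar equation

The weak form of Eq. (7) is $\beta\int\eta\chi'\,d\Phi=\iint K_\chi\,d\Phi\,d\Phi$. Suppose that $\Phi$ has bounded energy per octave, as every KZ profile does, and set $V=\int\kappa_\eta\,d\Phi(\eta)$. By (S4) and (S5), in the sense of distributions,

$$
2\pi^2J[V^2]-\beta V=\text{const}. \tag{S17}
$$

### Value of the eigenvalue

For a KZ profile, $V(+\infty)=0$ and $V(-\infty)=1$. Translating (S17) to $+\infty$ shows that the constant is zero. Translating it to $-\infty$, and using $J[1]=\frac12$, gives $\beta=\pi^2$.

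### Existence of a profile

*Step 1: a forced problem in the moving frame.* For small $\varepsilon>0$ we construct a nonnegative measure $e$, of mass at most $1/\varepsilon$, such that

$$
\frac1{2\pi^2}\iint K_\chi\,de\,de-\frac12\int k\chi'\,de-\varepsilon\int\chi\,de+\chi(1)=0. \tag{S18}
$$

With $S_n$ and $B$ as above, define a map $e\mapsto\tilde e$ by

$$
\int\chi\,d\tilde e=\int_0^\infty\mathrm e^{-(B+\varepsilon)t}\int\chi(k\mathrm e^{-t/2})\;d\Big(Be+\frac{S_n[e]}{2\pi^2}+\delta_1\Big)(k)\,dt .
$$

This map is weakly continuous. It preserves the convex, weakly compact set of nonnegative measures on $[0,n]$ with mass at most $1/\varepsilon$. By the Schauder–Tychonoff theorem it has a fixed point, which solves (S18) with $S_n$ in place of $S$. A vague limit as $n\to\infty$ solves (S18).

*Step 2: uniform bounds.* Let $v=\int\kappa_k\,de$ and $G=J[v^2]-v/2$. Equation (S18) gives $G_X=\kappa-\varepsilon v$. Since $G\in L^2$ and $G_X\in L^1$, we have $G(\pm\infty)=0$. So $\varepsilon\int v=1$ and $|G|\le1$.

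Test $G\le1$ against $\theta'$, with $b=b_*$ and any center. By (S6) and Jensen's inequality, $Z=\int\theta'v$ satisfies $Z^2/4\le1+Z/2$. By (S7), the energy per octave and $\|v\|_\infty$ are then bounded independently of $\varepsilon$. The functions $v$ are also uniformly Hölder continuous, because

$$
|\kappa(z+z')-\kappa(z)|\le C|z'|^{1/2}\mathrm e^{-|z|/2}\qquad(|z'|\le1).
$$

Multiplying the equation for $v$ by $v^2$ and using (a) gives

$$
\tfrac18D+\varepsilon\int v^3=\int\kappa v^2\le C .
$$

*Step 3: locating the front.* By (S8), $G=\frac12(v^2-v)+O(\sqrt d)$. By Step 2, every interval of length $\ell$ contains a point where $d\le C/\ell$.

At such a point in $[-2\ell,-\ell]$ we have $G\ge-\frac18-C\ell^{-1/2}$. For a large fixed $\ell$, this gives $\varepsilon\int_{-\infty}^Xv\le\frac14$ there. As $v\le C$, it follows that $\varepsilon\int_{-\infty}^Xv\le\frac13$ for all $X\le c/\varepsilon$. Hence $G\ge\frac12$ on $[c/2\varepsilon,\,c/\varepsilon]$, and $v>1$ at some point of this interval.

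Since $v(+\infty)=0$, there is a last point $X_\varepsilon$ where $v=\frac12$, and $X_\varepsilon\to+\infty$ as $\varepsilon\to0$.

*Step 4: the limit.* Rescale $k$ by $\mathrm e^{-X_\varepsilon}$ and let $\varepsilon\to0$ along a subsequence. The measures converge vaguely to a measure $\Phi$ with bounded energy per octave. The source and the damping drop out, so by (S4) $\Phi$ solves Eq. (7) with $\beta=\pi^2$.

The functions $v(\cdot+X_\varepsilon)$ converge locally uniformly to $V$. We have $V(0)=\frac12$ and $V\le\frac12$ on $(0,\infty)$, and $V$ has finite dissipation by Fatou's lemma. Moreover $J[V^2]-V/2$ equals a constant $G_0$. This constant is nonnegative, because

$$
G(X_\varepsilon)=\varepsilon\int_{X_\varepsilon}^\infty v-\int_{X_\varepsilon}^\infty\kappa\ge-o(1).
$$

Any limit of translates of $V$ toward $\pm\infty$ has zero dissipation. It is therefore a constant $V_\infty\ge0$ with $V_\infty^2-V_\infty=2G_0$. On the right, $V_\infty\le\frac12$ forces $V_\infty=G_0=0$. On the left, continuity then shows that $V(-\infty)$ exists and equals $0$ or $1$.

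*Step 5: the two ends.* We now have $V=2J[V^2]$. Apply (S6) with $p_n=\mathrm e^{b_*(n-|X-n|)}$ to get

$$
\int p_nV\le2\int p_nV^2 .
$$

Since $V\le\frac14$ for large $X$, that region can be absorbed in the left side. Letting $n\to\infty$ gives $\int\mathrm e^{b_*X}V<\infty$, so $\Phi$ has finite energy in $\eta>1$.

If $V(-\infty)=0$, the reflected weights would likewise give $V\in L^1$. The dilations of $\Phi$ would then form a nonzero finite-energy solution of the undamped WKE with $\int v^3$ constant in time. This contradicts (S11), so $V(-\infty)=1$.

Finally, view $\Phi$ as a measure in $\ln\eta$. Any vague limit $\Phi_\infty$ of its translates toward $-\infty$ satisfies $\kappa*\Phi_\infty=1$. For $g\in C_c$, the bounded function $g*\Phi_\infty-\int g$ is annihilated by convolution with $\kappa$, so it vanishes by Wiener's theorem. Hence $\Phi_\infty$ is Lebesgue measure, and $\int_\eta^{\lambda\eta}\Phi\to\ln\lambda$ as $\eta\to0$. Thus $\Phi$ is a KZ profile, and Theorem 3 is proved. ∎
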